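\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\lt}{\mathtt{l}}
\newcommand{\rt}{\mathtt{r}}
\newcommand{\eu}{\mathrm{e}}
\allowdisplaybreaks

\begin{document}

\title{Optimal Entropy Bounds for Grammar-Based Tree Compressors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hucke, Lohrey and Seelbach Benkner bounded the length of a binary encoded tree straight-line program by the $k^{th}$-order empirical entropy of the tree plus error terms. We determine the smallest error that is possible with their encoding. For trees with at most $n$ leaves and $\sigma$ labels it is $\Theta((1+k\log q)\,n/\log_q n)$, where $q=2\sigma$ and $0\le k\le\log_q n$. This removes the $\log\log$ term from their bound. If $k$ is not very small, the error is asymptotically equal to $6kn\log_2 q/(2k+\log_q n)$. The upper bounds are attained by a single polynomial time compressor, whose error also shrinks with the entropy. The lower bounds hold for every choice of the grammar.

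\smallskip
\noindent\textbf{Keywords.} Grammar-based compression, binary trees, empirical entropy, redundancy
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\bf Entropy bounds for strings.}
A grammar-based code first represents its input by a grammar that generates nothing else, and then writes this grammar in binary. Kieffer and Yang \cite{KY00} designed a binary encoding that turns every sufficiently small string grammar into a universal code. Ochoa and Navarro \cite{ON19} and Ga\'nczorz \cite{Gan18} compared such codes with the $k^{th}$-order empirical entropy, a line of work that for Lempel--Ziv codes goes back to Kosaraju and Manzini \cite{KM99}. For strings of length $n$ over $\sigma$ letters, the excess over the entropy is at most of order $kn\log\sigma/\log_\sigma n+n\log\log_\sigma n/\log_\sigma n$. Special string codes are known to avoid the $\log\log$ factor \cite{KY02,KYNC00}. Ga\'nczorz \cite{Gan19} showed that a wide class of dictionary compressors cannot avoid the first term, and that for $k=\alpha\log_\sigma n$ these compressors can exceed the entropy by a factor $1/(1-\alpha)$.

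\medskip

\paragraph{\bf Entropy bounds for trees.}
The grammars used for trees are tree straight-line programs (TSLPs) \cite{BLM08}. Consider binary trees with $n$ leaves and $\sigma\le 2n-1$ node labels, and put $q=2\sigma$. Every such tree $t$ has a TSLP $\G_t$ of size $\Oh(n/\log_q n)$ \cite{GHJLN17}. Hucke, Lohrey and Seelbach Benkner \cite{HLS} introduced the (unnormalized) $k^{th}$-order empirical entropy $H_k(t)$ and a binary encoding $B$ of TSLPs in the style of Kieffer and Yang. Their main theorem says that every compressor $t\mapsto\G_t$ with the above size bound satisfies
\begin{equation}\label{old}
|B(\G_t)|\le H_k(t)+\Oh\Big(\frac{kn\log \hat\sigma}{\log_{\hat\sigma} n}\Big)+\Oh\Big(\frac{n\log\log_{\hat\sigma} n}{\log_{\hat\sigma} n}\Big)+\sigma ,
\end{equation}
where $\hat\sigma=\max\{2,\sigma\}$, so that $\log\hat\sigma=\Theta(\log q)$. The same two error terms appear for the tree representations of Ga\'nczorz \cite{Gan20} and the hypersuccinct trees of Munro et al.\ \cite{MNSW21}, which are measured against related entropies. We know of no improvement of \eqref{old} for grammar-based tree codes and of no matching lower bound.

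\medskip

\paragraph{\bf Optimal bounds.}
We keep the encoding $B$ and the entropy $H_k$ unchanged and ask how much can be gained by choosing the grammar. Let $\beta(t)$ be the minimum of $|B(\G)|$ over all normal form TSLPs $\G$ for $t$, and let
\[
R(n,k)=\max\{\beta(t)-H_k(t)\mid t \text{ has at least $2$ and at most $n$ leaves}\}.
\]
This is the worst-case redundancy of the best possible compressor. Our first result is that, uniformly for $\sigma\le 2n-1$, $0\le k\le\log_q n$ and large $n$,
\begin{equation}\label{order}
R(n,k)=\Theta\Big(\frac{(1+k\log q)\,n}{\log_q n}\Big)
\end{equation}
(Theorems~\ref{thm-nolog} and~\ref{thm-order}). So the $\log\log$ factor in \eqref{old} can be removed, and nothing else can. To remove it one has to choose the grammar: for arbitrary TSLPs of size $\Oh(n/\log n)$ the factor is necessary under every binary encoding (Theorem~\ref{thm-any}).

Our second result is the leading constant. If $k\le\log_q n$ and $k\log q$ grows faster than $\log q+\log\log n$, then
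\begin{equation}\label{sharp}
R(n,k)=(1+o(1))\cdot\frac{3\alpha}{1+2\alpha}\cdot 2n\log_2 q,\qquad\text{where }\alpha=\frac{k}{\log_q n}
\end{equation}
(Theorem~\ref{thm-sharp}). Here $2n\log_2q$ is essentially the length of an uncompressed encoding. For a fixed alphabet, \eqref{sharp} covers all $k$ from $\omega(\log\log n)$ up to $\log_q n$. For constant $\alpha<1$ the bound \eqref{old} is trivial, whereas our code has length at most $(\frac{1+2\alpha}{1-\alpha}+o(1))H_k(t)+o(n)$. This factor is optimal.

All upper bounds come from one polynomial time compressor that does not depend on $k$ (Theorem~\ref{thm-main}). Its main error term is proportional to $H_k(t)$ instead of $n$. For fixed $\sigma$ and $0<\epsilon<1$, and all $k\le\frac\epsilon2\log_q n$, it achieves
\begin{equation}\label{low}
|B(\G_t)|\le \Big(1+\Oh\Big(\frac{k+1}{\log n}\Big)\Big)H_k(t)+\Oh(n^\epsilon).
\end{equation}
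In contrast, the error in \eqref{old} dominates whenever $H_k(t)$ is below $n/\log n$.

For the upper bounds we set aside the subtrees of high probability and condition the tree process on avoiding them, which is a form of Doob's $h$-transform. The remaining paths are parsed by Tunstall's method \cite{Tun67,SG97}. Nearly deterministic stretches are first written in a positional number system, as is done for addition chains \cite{Yao76}. For the lower bounds we use, as in \cite{Gan19}, inputs whose long factors do not repeat. We add the observation that the pieces of a grammar can be rearranged without changing the code length.

Our results concern grammar-based codes with the encoding $B$. A statistical coder that stores all counts needs only $H_k(t)+\Oh(q^{k+1}\log n)$ bits. We do not determine the constant in \eqref{order} when $k\log q=\Oh(\log q+\log\log n)$, and our compressor, unlike the one from \cite{GHJLN17}, does not run in linear time.

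\section{Preliminaries}

Logarithms without a base are binary. Constants in the $\Oh$-notation are absolute unless we say otherwise. Throughout the paper,
\[
q=2\sigma\qquad\text{and}\qquad\Lambda=q\log n .
\]

\subsection{Empirical distributions and empirical entropy}

Let $\bar s=(s_1,\dots,s_M)$ be a tuple and let $p(s)$ be the relative frequency of $s$ in it. The \emph{empirical entropy} of $\bar s$ is $H(\bar s)=\sum_i\log(1/p(s_i))$. Let $A(\bar s)$ be the number of different tuples obtained by permuting $\bar s$. From $M!\ge(M/\eu)^M$, $j!\le j^j$ and $A(\bar s)\prod_ip(s_i)\le1$ we get
\begin{equation}\label{multi}
H(\bar s)-M\log\eu\le\log A(\bar s)\le H(\bar s).
\end{equation}
We use Gibbs' inequality \cite[Theorem~2.6.3]{CT06} in the following form.

\begin{lemma}\label{gibbs}
Consider a countable set of \emph{descriptions}. Each description $d$ denotes one object and has a real weight $w(d)$, and $\sum_d2^{-w(d)}\le K$. If $d_i$ denotes $s_i$ for $1\le i\le M$, then $H(\bar s)\le\sum_i(w(d_i)+\log K)$.
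\end{lemma}

\subsection{Trees, tree processes, and tree entropy}

We follow \cite{HLS}. Fix an alphabet $\Sigma$ of size $\sigma\ge1$ and a symbol $\Box\in\Sigma$. A \emph{tree} is a label $a\in\Sigma$ or a term $a(s_0,s_1)$ with trees $s_0,s_1$. We write $\T$ for the set of trees, $|t|$ for the number of leaves of $t$, and $t_v$ for the subtree rooted at the node $v$. Input trees have at least two leaves. In a \emph{context} $c$, exactly one leaf is replaced by the \emph{parameter} $x$, and $c[s]$ is the result of substituting $s$ for $x$. A tree $s$ (a context $c$) \emph{occurs at} $v$ if $t_v=s$ (if $t_v=c[s']$ for some tree $s'$).

For a node $v$ let $\lambda(v)\in\Sigma\times\{0,2\}$ consist of its label and its number of children. A \emph{step} is an element $ai$ of $\Gamma=\Sigma\times\{0,1\}$. It stands for passing from an $a$-labeled node to its left ($i=0$) or right ($i=1$) child. We abbreviate $\lt=\Box0$ and $\rt=\Box1$. The \emph{history} $h(v)\in\Gamma^*$ lists the steps from the root to $v$, and the \emph{$k$-history} $h_k(v)\in\Gamma^k$ consists of the last $k$ steps of $\lt^kh(v)$. For $z\in\Gamma^k$ let $z\cdot ai$ consist of the last $k$ steps of $z\,ai$. Both $\Gamma$ and $\Sigma\times\{0,2\}$ have $q$ elements.

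A \emph{$k^{th}$-order tree process} is a family $(P_z)_{z\in\Gamma^k}$ of distributions on $\Sigma\times\{0,2\}$. In the empirical process of $t$, the distribution $P^t_z$ gives the relative frequencies of $\lambda(v)$ among the nodes with $h_k(v)=z$; it is uniform if there is no such node. The \emph{$k^{th}$-order empirical entropy} $H_k(t)$ is the value of
\begin{equation}\label{process}
\sum_{v}\log\big(1/P_{h_k(v)}(\lambda(v))\big)
\end{equation}
for the empirical process, where $v$ runs over all nodes. By Gibbs' inequality, \eqref{process} is at least $H_k(t)$ for every $k^{th}$-order process. In particular $H_{k+1}(t)\le H_k(t)\le(2|t|-1)\log q$.

\section{Tree straight-line programs and tilings}

\subsection{Tree straight-line programs in normal form}

There are four \emph{operations}. For a label $a$, a tree $s$ and contexts $c,c'\ne x$, they are
\[
(c,s)\mapsto c[s],\qquad(c,c')\mapsto c[c'],\qquad(a,s)\mapsto a(s,x),\qquad(a,s)\mapsto a(x,s).
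\]
A \emph{TSLP} $\G$ of size $m$ has nonterminals $A_0,\dots,A_{m-1}$. Each has one rule, which applies an operation to two nonterminals or labels of the appropriate kinds. The rules are acyclic, so every nonterminal has a tree or context as its value. The value of $A_0$ is the tree produced by $\G$. Listing the operands of the rules for $A_0,\dots,A_{m-1}$ gives a word $\rho_\G$ of length $2m$, and we require
\[
\rho_\G=A_1u_1A_2u_2\cdots A_{m-1}u_{m-1}\quad\text{with }u_i\in(\Sigma\cup\{A_1,\dots,A_i\})^*.
\]
This implies that all nonterminals are reachable from $A_0$. Conversely, if they are reachable, a breadth-first numbering meets the requirement. If in addition all nonterminals have different values, then $\G$ is in \emph{normal form} in the sense of \cite{HLS}. Compressors have to output TSLPs in normal form.

We put $\omega_\G=u_1\cdots u_{m-1}$, a word of length $m+1$. The \emph{derivation tree} of $\G$ is obtained from $A_0$ by unfolding the rules.

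\subsection{Binary coding of TSLPs}

The code word $B(\G)$ of \cite{HLS} consists of five parts:
\begin{itemize}
\item the word $0^{m-1}1$;
\item the operations of the rules ($2m$ bits);
\item the word $10^{|u_1|}\cdots10^{|u_{m-1}|}$ ($2m$ bits);
\item the multiplicities in $\omega_\G$ of $A_1,\dots,A_{m-1}$ and of all labels, in unary ($2m+\sigma$ bits);
\item the lexicographic rank of $\omega_\G$ among its permutations.
\end{itemize}
Hence
\begin{equation}\label{length}
|B(\G)|=7m+\sigma+\lceil\log A(\omega_\G)\rceil .
\end{equation}
The length of each part is determined by the earlier parts, and together they determine $\G$. So $B$ is a prefix code on all TSLPs, whether or not they are in normal form.

\subsection{Tilings}

A \emph{tile} of $t$ is a subtree, a subtree with one of its proper subtrees removed, or a single inner node. Its \emph{value} is the corresponding tree, context or label. A \emph{tiling} is a partition of the nodes of $t$ into tiles. Its entropy is the empirical entropy of the tuple of values.

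A tiling with $M$ tiles yields an expression for $t$ that has $M-1$ operations and the values of the tiles as its leaves. This follows by induction on the tile at the root: write $t=c[t']$ if that tile is a context $c$, and $t=(a(t_0,x))[t_1]$ if it is an inner node $a$. Conversely, if subtrees are pruned from a derivation tree for $t$, the leaves of the remaining tree define a tiling of $t$.

A \emph{dictionary} is a finite set $D$ of trees and contexts, disjoint from $\Sigma\cup\{x\}$, such that every element arises by one operation from two elements of $D\cup\Sigma$. A tiling is \emph{over $D$} if all its values lie in $D\cup\Sigma$.

\begin{example}
The tree $a(b(a,b(a,a)),b(a,a))$ has a tiling with the values $a$, $b(a,x)$, $b(a,a)$, $b(a,a)$. It is a tiling over the dictionary $\{b(a,x),b(a,a)\}$.
\end{example}

\begin{lemma}\label{normalize}
From a tiling of $t$ over $D$ with values $\bar s=(s_1,\dots,s_M)$ one can compute in polynomial time a normal form TSLP $\G$ for $t$ with
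\[
|B(\G)|\le H(\bar s)+\Oh\big(M+|D|\log(|D|+\sigma)\big)+\sigma .
\]
\end{lemma}

\begin{proof}
Let $E$ be the expression given by the tiling. Expand its leaves, using a fixed decomposition of each element of $D$, until all leaves are labels. Now traverse the expression in preorder. Whenever an inner node has the value of an inner node visited earlier, delete its proper descendants. Call the result $T$; compare the pruning in \cite{KY00,HLS}.

The inner nodes of $T$ have different values, and the value of a leaf is a label or the value of an inner node. We take one nonterminal for each inner node and read off its rule from the children. The rules are acyclic, because operands have fewer nodes than the result. We obtain a normal form TSLP $\G$ of size $m\le M-1+|D|$, and $\omega_\G$ is a permutation of the leaves of $T$.

We bound $H(\omega_\G)$ by Lemma~\ref{gibbs}. Let $p$ be the empirical distribution of $\bar s$. An expression with leaves $s'_1,\dots,s'_j$ from $\bar s$ is a description of its value, with weight $5j+\sum_i\log(1/p(s'_i))$. Apart from the choice of leaves there are at most $16^{j-1}$ such expressions. Every element of $D\cup\Sigma$ is also a description of itself, with weight $\log(|D|+\sigma)$. Thus $K=2$ works. The leaves of $T$ that are nodes of $E$ are roots of disjoint subexpressions of $E$. Every other leaf has its value in $D\cup\Sigma$ and is a child of an inner node with value in $D$, so there are at most $2|D|$ of these. Hence
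\[
H(\omega_\G)\le H(\bar s)+5M+2|D|\log(|D|+\sigma)+m+1,
\]
and the claim follows from \eqref{multi} and \eqref{length}.
\end{proof}

\section{Entropy bounds for binary encoded TSLPs}

In Sections~\ref{sec-light}--\ref{sec-two} we fix a tree $t$ with $n$ leaves and integers $k\ge0$ and $L\ge1$ with $q^k\le n$ and $2^L\le n$. We put $W=H_k(t)+2$. The aim is a tiling whose tiles carry about $L$ bits each.

\subsection{Light subtrees}\label{sec-light}

Let $P_z=(1-\frac1{2n})P^t_z$. For $z\in\Gamma^k$ define
\[
p_z(a)=P_z(a,0),\qquad p_z(a(s_0,s_1))=P_z(a,2)\,p_{z\cdot a0}(s_0)\,p_{z\cdot a1}(s_1).
\]
Induction on the depth shows $\sum_{s\in\T}p_z(s)\le1-\frac1{2n}$. Since $(1-\frac1{2n})^{2n-1}\ge1/\eu$, we have $p_{\lt^k}(t)\ge2^{-W}$.

We construct sets $F_z\subseteq\T$, starting with $F_z=\Sigma$. Put
\[
g_z=1-\sum_{s\in F_z}p_z(s)\ge\frac1{2n}.
\]
A node $v$ is \emph{light} if $t_v\in F_{h_k(v)}$ and \emph{heavy} otherwise. As long as some heavy node $v$ has two light children and satisfies $p_z(t_v)>2^{-L}g_z$ for $z=h_k(v)$, we add $t_v$ to $F_z$. Each addition multiplies $g_z$ by less than $1-2^{-L}$. So at the end
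\begin{equation}\label{Fsize}
|F_z|\le\sigma+2^L\ln(2n)\le2^L\Lambda^{\Oh(1)} .
\end{equation}
By construction, $a(s_0,s_1)\in F_z$ implies $s_i\in F_{z\cdot ai}$. In particular, all ancestors of a heavy node are heavy.

A \emph{move at $z$} is a term $e=a(\alpha_0,\alpha_1)\notin F_z$ with $\alpha_i\in F_{z\cdot ai}\cup\{x\}$. It is \emph{closing}, \emph{unary} or \emph{branching} if it contains $x$ zero times, once or twice. With the convention $p_z(x)=g_z$, its probability is
\[
\pi_z(e)=P_z(a,2)\,p_{z\cdot a0}(\alpha_0)\,p_{z\cdot a1}(\alpha_1)/g_z .
\]
The move of a heavy node $v$ is obtained from $t_v$ by replacing the subtree of each heavy child by $x$. It is a move at $h_k(v)$.

\begin{lemma}\label{moves}
We have $\sum_e\pi_z(e)<1$ for every $z$. The product of the probabilities of the moves of all heavy nodes is at least $2^{-W}$. Every closing move of a heavy node has probability at most $2^{-L}$.
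\end{lemma}

\begin{proof}
The values of $p_z$ on $F_z\cup\{x\}$ sum to one. Hence
\[
g_z\sum_e\pi_z(e)=\sum_aP_z(a,2)-\sum_{s\in F_z\setminus\Sigma}p_z(s)=g_z-\frac1{2n}.
\]
If the root is heavy, all factors $g_z$ in the product cancel except the one of the root, and the product equals $p_{\lt^k}(t)/g_{\lt^k}\ge2^{-W}$. Otherwise the product is empty. The last claim is the stopping condition of the construction.
\end{proof}

The heavy nodes split into downward paths, called \emph{chains}, each of which consists of unary moves followed by one closing or branching move. If there are $N\ge1$ closing chains, then there are $N-1$ branching chains. Lemma~\ref{moves} gives $N\le W/L$.

\subsection{Runs and phrases}

A long sequence of moves may have probability close to one, which would make the dictionary too large. We therefore rewrite the chains. Fix an integer $b$ with $2\le b\le2^L$ and let $r=\lceil\log_bn\rceil$.

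A unary move $a(x,s)$ at $z$ leads to $z\cdot a0$, and $a(s,x)$ leads to $z\cdot a1$. Call a unary move \emph{dominant} if its probability exceeds $1/2$. A \emph{run} is a sequence of dominant moves, each made at the $k$-history to which the previous one leads. From $z$ there is at most one run of length $j$. Let $\theta(z,j)$ be its probability, or $0$ if it does not exist. Put
\[
f(z,i)=1-\theta(z,b^i)>0\quad(0\le i<r),\qquad f(z,r)=1 .
\]
We define an automaton with state set $Y=\Gamma^k\times\{0,\dots,r\}$ and the following \emph{symbols}.
\begin{itemize}
\item At $(z,i)$ with $i\ge1$, the symbols are the \emph{digits} $j\in\{0,\dots,b-1\}$ for which a run of length $jb^{i-1}$ from $z$ exists. If this run leads to $z'$, the digit leads to $(z',i-1)$ and has probability $\theta(z,jb^{i-1})f(z',i-1)/f(z,i)$. Its value is the context composed of the moves of the run.
\item At $(z,0)$, the symbols are the moves $e$ at $z$ that are not dominant. They have probability $\pi_z(e)/f(z,0)$ and value $e$. A unary move that leads to $z'$ takes the automaton to $(z',r)$. Closing and branching moves are \emph{final} and lead nowhere.
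\end{itemize}
At every state the probabilities sum to at most one. For moves this follows from Lemma~\ref{moves}. For digits the sum telescopes, because
\[
\theta(z,jb^{i-1})f(z',i-1)=\theta(z,jb^{i-1})-\theta(z,(j+1)b^{i-1}).
\]

A \emph{word} is a sequence of symbols along a path of the automaton, together with its start state. Its \emph{weight} $w(u)\ge0$ is the negative logarithm of its probability. If $u$ has no branching move, $\val(u)$ is the composition of the values of its symbols; the empty word has value $x$.

A \emph{round} starts at a state $(z,r)$ and consists of $r$ digits and a move. It represents a run followed by a non-dominant move. The factors $f$ cancel, so the round has the same probability as the moves it represents. Runs in $t$ are shorter than $n\le b^r$. Thus every chain is represented by a sequence of rounds, and by Lemma~\ref{moves} these words have total weight at most $W$.

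For $y\in Y$ let $U_y$ be the set of words from $y$ that have weight at most $L$ and no final symbol. A round that ends in a unary move has weight at least one, so these words are shorter than $(L+2)(r+1)$. Words of equal length have total probability at most one. Hence
\begin{equation}\label{Usum}
\sum_{u\in U_y}2^{-w(u)}\le\Lambda^{\Oh(1)},\qquad|U_y|\le2^L\Lambda^{\Oh(1)} .
\end{equation}
A \emph{phrase} from $y$ is a word $ue\notin U_y$, where $u\in U_y$ and $e$ is a symbol. No phrase from $y$ is a proper prefix of another. Therefore
\begin{equation}\label{kraft}
\sum_{ue\text{ phrase from }y}2^{-w(ue)}\le1 .
\end{equation}
The word of a chain factors uniquely into phrases, and all phrases except the last have weight greater than $L$.

Let $D_0$ consist of the following objects, except for labels and $x$:
\begin{itemize}
\item all $s\in\bigcup_zF_z$, and all contexts $a(s,x)$ and $a(x,s)$ for such $s$;
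\item the values of the runs of length $jb^i$ with $1\le j\le b$ and $0\le i<r$;
\item the values of the words in $\bigcup_yU_y$.
\end{itemize}
This is a dictionary. Indeed, $a(s_0,s_1)=(a(s_0,x))[s_1]$, a run of length $jb^i$ with $j\ge2$ splits into runs of lengths $(j-1)b^i$ and $b^i$, and $U_y$ is closed under prefixes. By \eqref{Fsize} and \eqref{Usum} we have $|D_0|\le q^k2^L\Lambda^{\Oh(1)}$.

\subsection{Two tilings}\label{sec-two}

The first tiling avoids the $\log\log$ term, and the second has the optimal constant. If the root of $t$ is light, a single tile over $D_0$ proves both lemmas, so we assume that it is heavy. Tiles with value $x$ are empty and are silently left out.

\begin{lemma}\label{first}
The tree $t$ has a tiling with $\Oh(W/L+1)$ tiles over a dictionary of size $q^k2^{3L}\Lambda^{\Oh(1)}$ whose entropy is at most
\[
W+\frac{4W}{L}\log\Big(3q^k\Big(\Big\lceil\frac{\log n}{L}\Big\rceil+1\Big)\Big).
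\]
\end{lemma}

\begin{proof}
Take $b=2^L$. A phrase $ue$ with $e=a(x,x)$ gives two tiles, $\val(u)$ and the inner node $a$. Every other phrase gives the single tile $\val(ue)$. There are at most $W/L$ phrases that are not the last of their chain. So the number of tiles is at most $W/L+N+2(N-1)\le4W/L$.

We add to $D_0$ all closing moves and the values of all phrases without a branching move. A state has at most $2^{2L}\Lambda^{\Oh(1)}$ symbols, so this dictionary has the stated size.

We apply Lemma~\ref{gibbs}. A tile $\val(ue)$ is described by the phrase $ue$ with its weight. Let $\kappa_{y'}$ be the total probability of the branching moves at the state $y'$. If $u$ leads to $y'$ and $e=a(x,x)$, we describe $\val(u)$ by $u$ with weight $w(u)-\log\kappa_{y'}$, and we describe $a$ by $(y',a)$ with weight $w(e)+\log\kappa_{y'}$. These weights are nonnegative and add up to $w(ue)$. For a fixed state, each of the three kinds of descriptions contributes at most one to $\sum2^{-w}$; for the first two kinds this is \eqref{kraft}. So we can take $K=3|Y|=3q^k(r+1)$, and the weights of all tiles sum to at most $W$.
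\end{proof}

\begin{lemma}\label{second}
The tree $t$ has a tiling with $\Oh(W/L+1)$ tiles over a dictionary of size $q^k2^{L}\Lambda^{\Oh(1)}$ whose entropy is at most
\[
W+\frac{W}{L}\big(3k\log q+\Oh(\log\Lambda)\big).
\]
\end{lemma}

\begin{proof}
Take $b=2$. Order each $F_z$ by non-increasing $p_z$, with ranks $1,2,\dots$. Let $e=a(s_0,s_1)$ be a closing move at $(z,0)$ with $w(e)\ge L$, and let $j_i$ be the rank of $s_i$ in $F_{z\cdot ai}$. Consider the $j_0j_1$ trees $a(s_0',s_1')$ in which $s'_i$ has rank at most $j_i$. Each belongs to $F_z$ or is a closing move of weight at most $w(e)$. Hence
\begin{equation}\label{ranks}
j_0j_1\le|F_z|+2^{w(e)}\le2^{w(e)}\Lambda^{\Oh(1)} .
\end{equation}
A phrase $ue$ of weight $w$ gives the following tiles.
\begin{center}
\begin{tabular}{cll}
\toprule
case & condition & tiles\\
\midrule
(a) & $e$ is a digit, or $e$ is closing and $w<L$ & $\val(ue)$\\
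(b) & $e$ is unary, or $e$ is closing and $w(e)<L\le w$ & $\val(u)$, $e$\\
(c) & $e=a(x,x)$ & $\val(u)$, $a$\\
(d) & $e=a(s_0,s_1)$ is closing, $w(e)\ge L$, $w\ge4L/3$ & $\val(u)$, $a(s_0,x)$, $s_1$\\
(e) & $e=a(s_0,s_1)$ is closing, $w(e)\ge L$, $w<4L/3$ & $\val(u)[a(s_0,x)]$, $s_1$\\
\bottomrule
\end{tabular}
\end{center}
Case (e) is stated for $j_0\le j_1$. If $j_0>j_1$, the two sides are exchanged.

\emph{The dictionary.} Add to $D_0$ the closing moves of weight less than $L$ and the values of all tiles that are not labels. The result is a dictionary. Each state has at most $2^L$ such moves and at most $2|U_y|+2^L$ phrases of type (a). In case (e) we have $w(u)<L/3$, which by \eqref{Usum} leaves $2^{L/3}\Lambda^{\Oh(1)}$ words $u$ per state. Moreover $j_0\le2^{2L/3}\Lambda^{\Oh(1)}$ by \eqref{ranks}. Since $u$, $a$, the side and $j_0$ determine the first tile, the dictionary has size $q^k2^L\Lambda^{\Oh(1)}$.

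\emph{The number of tiles.} Call a tile \emph{ordinary} unless it is the inner node in case (c). A phrase that is not the last of its chain has weight greater than $L$ and gives at most two tiles. So a branching chain of weight $w'$ gives at most $3w'/L+1$ ordinary tiles.

We claim that a closing chain of weight $w'$ gives at most $3w'/L-1$ tiles. If its last phrase has type (b), (d) or (e) and weight $w$, that phrase gives at most $3w/L-1$ tiles, and the claim follows. Suppose the last phrase has type (a), so that its weight is less than $L$. The last round has weight at least $L$ by Lemma~\ref{moves}, so it begins in an earlier phrase. The last but one phrase therefore ends in a digit. The last two phrases then give at most two tiles and have total weight greater than $L$, which proves the claim.

There are more closing than branching chains. Hence there are at most $3W/L$ ordinary tiles, and fewer than $W/L$ others.

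\emph{The entropy.} We use the following descriptions:
\begin{itemize}
\item phrases, words from the sets $U_y$, and single symbols, with their weights;
\item tuples $(u,a,i,j)$ of weight $w(u)+\log j$, where $u\in\bigcup_yU_y$ leads to a state $(z,0)$; such a tuple denotes $\val(u)$ followed by the unary move with label $a$ that has on side $i$ the tree of rank $j$ in $F_{z\cdot ai}$;
\item pairs $(z,j)$ of weight $\log j$, denoting the tree of rank $j$ in $F_z$;
\item labels, with weight $-k\log q$, which we use only for the inner nodes in (c).
\end{itemize}
By \eqref{Fsize}, \eqref{Usum} and \eqref{kraft}, Lemma~\ref{gibbs} applies with $K=q^k\Lambda^{\Oh(1)}$. By \eqref{ranks}, the ordinary tiles of a phrase of weight $w$ have descriptions of total weight at most $w+\Oh(\log\Lambda)$. Here the tile $a(s_0,x)$ in (d) is described by a tuple with the empty word. The term $\log K$ adds $k\log q+\Oh(\log\Lambda)$ for each ordinary tile, and each other tile costs $\Oh(\log\Lambda)$ in total. There are at most $2W/L$ phrases, so the bound follows.
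\end{proof}

\subsection{The compressor}

On an input $t$ with $n$ leaves, our compressor applies Lemma~\ref{normalize} to the tiling by single nodes, and to the tilings of Lemmas~\ref{first} and~\ref{second} for all $k\ge0$ and $L\ge1$ with $q^k\le n$ and $2^L\le n$. It outputs a TSLP $\G_t$ with the shortest code word among these. All sets and trees in the construction have polynomial size, and all probabilities are rational numbers of polynomial length. So the running time is polynomial in $n+\sigma$.

For the tiling by single nodes we take $D=\emptyset$. We may describe the label of $v$ by $(h_k(v),\lambda(v))$, with its weight from the empirical process and $K=q^k$. This gives, for all $k\ge0$,
\begin{equation}\label{trivial}
|B(\G_t)|\le\min\{H_k(t)+2nk\log q,\ 2n\log\sigma\}+\Oh(n)+\sigma .
\end{equation}

\begin{theorem}\label{thm-main}
There is an absolute constant $C\ge1$ such that for every tree $t$ with $2\le|t|\le n$ and all integers $k\ge0$ and $L\ge1$,
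\begin{align}
|B(\G_t)|&\le H_k(t)+\frac{H_k(t)}{L}\cdot\Oh\Big(1+k\log q+\log\Big\lceil\frac{\log n}{L}\Big\rceil\Big)+q^k2^{3L}\Lambda^C,\label{mainA}\\
|B(\G_t)|&\le H_k(t)+\frac{H_k(t)}{L}\cdot\big(3k\log q+\Oh(\log\Lambda)\big)+q^k2^{L}\Lambda^C.\label{mainB}
\end{align}
\end{theorem}

\begin{proof}
The bounds increase with $n$, so let $n=|t|$. If $q^k>n$ or $2^L>n$, they follow from \eqref{trivial}. Otherwise combine Lemma~\ref{normalize} with Lemmas~\ref{first} and~\ref{second}. The logarithm of the dictionary size, the term $\sigma$, and the effect of replacing $W$ by $H_k(t)$ are all at most $\Lambda^{\Oh(1)}$.
\end{proof}

The bound \eqref{low} is \eqref{mainA} with $L=\lceil\frac\epsilon7\log n\rceil$. Next we obtain the upper bound in \eqref{order}.

\begin{theorem}\label{thm-nolog}
Let $\sigma\le2n-1$. For every tree $t$ with $2\le|t|\le n$ and every $k\ge0$,
\[
|B(\G_t)|\le H_k(t)+\Oh\Big(\frac{(1+k\log q)\,n}{\log_qn}\Big).
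\]
\end{theorem}

\begin{proof}
If $q^{k+C}\le n^{1/4}$, use \eqref{mainA} with $L=\lceil\frac18\log n\rceil$ and $H_k(t)\le2n\log q$. The last term of \eqref{mainA} is then at most $8n^{5/8}(\log n)^C$.

Otherwise $q^C>n^{1/8}$ or $q^k>n^{1/8}$. In the first case $\log_qn=\Oh(1)$, and we use the first alternative in \eqref{trivial}. In the second case $(1+k\log q)n/\log_qn=\Omega(n\log q)$, and we use the second alternative.
\end{proof}

For the leading constant we let $n\to\infty$, and we assume that $\sigma=\sigma(n)$ and $k=k(n)$ satisfy
\begin{equation}\label{regime}
\alpha:=\frac{k}{\log_qn}\le1\qquad\text{and}\qquad\log\Lambda=o(k\log q).
\end{equation}
Note that $k\log q=\alpha\log n$, and that \eqref{regime} implies $k\to\infty$ and $\sigma=n^{o(1)}$.

\begin{theorem}\label{thm-upper}
Assume \eqref{regime}. For every tree $t$ with $2\le|t|\le n$,
\[
|B(\G_t)|\le H_k(t)+(1+o(1))\frac{3\alpha}{1+2\alpha}\,2n\log q .
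\]
If $\alpha$ is bounded away from $1$, then also $|B(\G_t)|\le\big(\frac{1+2\alpha}{1-\alpha}+o(1)\big)H_k(t)+n/\Lambda$.
\end{theorem}

\begin{proof}
Let $H=H_k(t)$ and $T=2n\log q$. Theorem~\ref{thm-nolog} with $k=0$ gives $|B(\G_t)|\le T+\Oh(T/\log n)$, and $T/\log n=o(\alpha T)$. Put
\[
L=\lfloor(1-\alpha)\log n-(C+1)\log\Lambda\rfloor .
\]
If $L<1$, then $\alpha=1-o(1)$ and we are done. Otherwise \eqref{mainB} gives $|B(\G_t)|\le H+HZ/L+n/\Lambda$ with $Z=(3+o(1))\alpha\log n$. This implies the second claim. Up to $\Oh(T/\log n)$, the difference $|B(\G_t)|-H$ is at most
\[
\min\{T-H,\ HZ/L\}\le\frac{TZ}{Z+L}=(1+o(1))\frac{3\alpha}{1+2\alpha}\,T.\qedhere
\]
\end{proof}

\section{Lower bounds}

\subsection{Rearranging tiles}

\begin{lemma}\label{rearrange}
Every tree $t$ with $|t|\ge2$ has a tiling with the following properties.
\begin{enumerate}[(i)]
\item The value of every tile with more than one node occurs at two different nodes of $t$.
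\item Every tree that has a tiling with the same multiset of values has a TSLP, not necessarily in normal form, with a code word of length $\beta(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\G$ be a normal form TSLP for $t$ with $|B(\G)|=\beta(t)$. Call a nonterminal \emph{shared} if it labels at least two nodes of the derivation tree. The rule of a shared nonterminal contains only shared nonterminals and labels. Prune the derivation tree below all shared nonterminals. Its leaves define a tiling, say with $M$ tiles, and its inner nodes are the $M-1$ nonterminals that are not shared. Two nodes of the derivation tree with the same nonterminal give disjoint occurrences in $t$. This proves (i).

For (ii), take the expression for the other tree that is given by its tiling. Introduce a fresh nonterminal for each of its $M-1$ operations, and keep the rules of the shared nonterminals. The new TSLP has the same size as $\G$. Labels and shared nonterminals have the same multiplicities in $\omega$ as before, and the other nonterminals occur in neither of the two words $\omega$. By \eqref{length} the code length is unchanged.
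\end{proof}

Our examples are \emph{combs}. Given contexts $c_1,\dots,c_N$ (the \emph{segments}), labels $a_1,\dots,a_N$ and trees $s_1,\dots,s_{N+1}$ (the \emph{teeth}), the comb is the tree $t_1$, where
\[
t_{N+1}=s_{N+1},\qquad t_i=c_i[a_i(t_{i+1},s_i)]\quad(1\le i\le N).
\]
The displayed node labeled $a_i$ is the $i^{th}$ \emph{joint}. A comb is \emph{rigid} if each tooth occurs at only one node.

\begin{lemma}\label{rigid}
In the tiling from Lemma~\ref{rearrange} of a rigid comb, every joint is a tile by itself. Hence every segment and every tooth is a union of tiles.
\end{lemma}

\begin{proof}
A larger tile that contains a joint contains the whole subtree of one of its children, and therefore a whole tooth. By Lemma~\ref{rearrange}(i), this tooth would occur twice. The second claim holds because tiles are connected.
\end{proof}

For $y\in\Gamma^l$ and $\xi\in\T^l$, let $\langle y,\xi\rangle$ be the context whose parameter has history $y$ and in which $\xi_i$ hangs off the $i^{th}$ node of the path to the parameter. The $l$ proper ancestors of the parameter are the \emph{spine nodes}, at \emph{positions} $1,\dots,l$. We write $\langle y\rangle$ if all $\xi_i$ are the leaf $\Box$.

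\subsection{The order of the redundancy}

\begin{theorem}\label{thm-order}
For all large $n$, all $\sigma\le2n-1$ and all $0\le k\le\log_qn$,
\[
R(n,k)=\Omega\Big(\frac{(1+k\log q)\,n}{\log_qn}\Big).
\]
\end{theorem}

\begin{proof}
We first show $R(n,k)=\Omega(n/\log_qn)$. By the asymptotics of the Catalan numbers, there are $\Omega(q^{2n-1}n^{-3/2})$ trees with $n$ leaves. For $1\le m\le n$ there are $2^{\Oh(m\log n)}$ TSLPs of size at most $m$. So for $m=\lfloor\epsilon n/\log_qn\rfloor$ with a small constant $\epsilon>0$, at least half of the trees have no TSLP of size at most $m$. All code words of these trees begin with $0^m$. Hence one of them has $\beta(t)\ge m+(2n-1)\log q-\Oh(\log n)$, while $H_k(t)\le(2n-1)\log q$.

From now on we may assume that $k\log q$ exceeds a large constant. In particular $k\ge1$ and $q\le n$. We build a random comb in which the pairs $(c_i,a_i)$ run periodically through $M$ different values.
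\begin{enumerate}[(A)]
\item If $k\ge18$, let $j=\lfloor k/18\rfloor$ and $M=q^j$. All joints are labeled $\Box$. The segments run through the contexts $\langle y\rangle$ with
\[
y=\lt\lt\lt\;\rt\gamma_1\lt\;\rt\gamma_2\lt\cdots\rt\gamma_j\lt,\qquad\gamma_1,\dots,\gamma_j\in\Gamma .
\]
Put $\Delta=\{a,\ a(\Box,\Box)\mid a\in\Sigma\}$ and $c=\langle\rt^3\rangle$.
\item If $k<18$, then $\sigma$ is large. Let $M=\lfloor\sqrt\sigma\rfloor$. All segments are $x$, and the joints run through $M$ labels different from $\Box$. Put $\Delta=\Sigma$ and $c=x$.
\end{enumerate}
In both cases $M\le\sqrt n$ and $\log M\ge(k\log q)/72$. Let $\ell=\lceil\log(4n^2)/\log|\Delta|\rceil$, so that $\ell\ge2$ and $\ell=\Theta(\log_qn)$. The teeth are independent trees $c[s]$ with $s=\langle\rt^l,\xi\rangle[\Box]$, where $l$ is uniform in $\{\ell+1,\dots,2\ell\}$ and $\xi$ is uniform in $\Delta^l$. We call $s$ the \emph{random part} of the tooth. Let $\nu$ be the distribution of the tuple $\bar s$ of teeth, and let $t_{\bar s}$ be the comb. Since $k=\Oh(\ell)$, we can choose a multiple $N=\Theta(n/\ell)$ of $M$ such that all these combs have at most $n$ leaves.

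\emph{Rigidity.} A tooth can occur again only at a node that is neither an ancestor nor a descendant of its root. Given the other teeth, the subtrees at these nodes are fixed, and there are at most $2n$ of them. So the comb fails to be rigid with probability at most $(N+1)\cdot2n\cdot|\Delta|^{-\ell}\le1/2$.

\emph{The code length.} Permuting the pairs $(c_i,a_i)$ turns $t_{\bar s}$ into $A$ different combs, where $A\ge(M/\eu)^N$ by \eqref{multi}. Different tuples $\bar s$ give disjoint sets of combs, since segments, joints and teeth can be read off from the root downwards. If $t_{\bar s}$ is rigid, all its $A$ combs have code words of length $\beta(t_{\bar s})$, by Lemmas~\ref{rearrange} and~\ref{rigid}. Kraft's inequality gives
\[
\sum_{t_{\bar s}\text{ rigid}}A\,2^{-\beta(t_{\bar s})}\le1\le2\sum_{t_{\bar s}\text{ rigid}}\nu(\bar s).
\]
Hence some $t=t_{\bar s}$ satisfies
\begin{equation}\label{betalow}
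\beta(t)\ge\log(1/\nu(\bar s))+N\log(M/\eu)-1 .
\end{equation}

\emph{The entropy.} Call a node \emph{exceptional} if it has depth less than $k$ or lies in the last tooth. There are $\Oh(\log^2n)$ such nodes. A node in a random part has one of three roles: it is on the rightmost path, it is the root of some $\xi_i$, or it is a child of such a root. We claim that the $k$-history of a non-exceptional node $v$ tells whether $v$ is in a random part, that it gives the role of $v$ if so, and that it gives $\lambda(v)$ if not.

In case (B) the last step of the history is enough. In case (A), the three roles correspond to histories that end in $\rt^4$, $\rt^4\lt$ and $\rt^4\lt\gamma$ with $\gamma\in\Gamma$. The history of any other node $v$ does not contain $\rt^4$. It is a prefix of $y_1\lt y_2\lt\cdots$ followed by at most four steps, where $c_i=\langle y_i\rangle$. In this word, $\lt\lt\lt\rt$ occurs exactly at the beginnings of the $y_i$. Since $k-4\ge2(3j+4)$, the first such occurrence in $h_k(v)$ starts a complete word $y_i$. This word determines $i$ modulo $M$. The rest of $h_k(v)$ is the path to $v$, so by periodicity it determines $\lambda(v)$.

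The claim allows us to define a $k^{th}$-order process as follows. On the rightmost path of a random part it chooses $(\Box,0)$ with probability $1/\ell$ and $(\Box,2)$ otherwise. It chooses each $\xi_i$ uniformly from $\Delta$, and it predicts all other non-exceptional nodes with certainty. A random part then gets probability $(1-1/\ell)^l\ell^{-1}|\Delta|^{-l}$, and $(1-1/\ell)^l\ge1/16$. We mix every distribution with the uniform one, giving the latter weight $1/n$. This adds $\Oh(1)$ to the total cost of the non-exceptional nodes and bounds the cost of an exceptional node by $\log(qn)$. By \eqref{process},
\[
H_k(t)\le\log(1/\nu(\bar s))+4N+\Oh(\log^3n).
\]
With \eqref{betalow} we get $\beta(t)-H_k(t)=\Omega(Nk\log q)$, as required.
\end{proof}

\subsection{The leading constant}

We now construct combs in which every tooth accounts for three pieces of the grammar, each of which pays for a $k$-history.

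\begin{lemma}\label{hard}
Assume \eqref{regime} and fix an integer $d\ge1$. For large $n$ there are a tree $t$ with $|t|\le n$ and a number
\[
N=(1+o(1))\frac{d}{d+2}\cdot\frac{2n}{(1+2\alpha)\log_qn}
\]
such that, with constants that depend only on $d$,
\[
H_k(t)\le N\big((1-\alpha)\log n+\Oh(\log\Lambda)\big),\qquad
\beta(t)\ge N\big((1+2\alpha)\log n-\Oh(\log\Lambda)\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: words of small trees.} Generate a random tree from the root downwards. At depth less than $d$ choose $\lambda(v)$ uniformly, and at depth $d$ put a leaf $\Box$. Let $\mu$ be the resulting distribution and $\Delta$ its support. A tree with $j$ nodes of depth less than $d$ has probability $q^{-j}$, and its unlabeled shape has probability $2^{-j}$. Hence $|\Delta|\le q^{2^d}$. Each of the levels $0,\dots,d$ has one node in expectation. We extend $\mu$ multiplicatively to words over $\Delta$.

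Call $l$ \emph{admissible} if it is a positive multiple of $2^{2^d}$. For such $l$, consider the words in $\Delta^l$ in which every shape occurs exactly as often as expected. Each of them has $(d+1)l$ nodes and probability $q^{-dl}$. Their total probability is at least $(l+1)^{-\Oh(1)}$, because the type class of a distribution on $J$ symbols has probability at least $(l+1)^{-J}$ under this distribution \cite[Theorem~11.1.4]{CT06}. Identify $\Delta$ with a cyclic group, and keep only those of these words whose sum takes the most frequent value. Call this set $X_l$. Two different words of $X_l$ differ in at least two positions. There is a constant $C'$, depending only on $d$, with
\[
q^{dl}\Lambda^{-C'}\le|X_l|\le q^{dl}\qquad\text{for admissible }l\le2\log n .
\]
Let $b$ be the largest admissible number with $q^{db}\le q^k\Lambda^{-3d-5}$. Let $c$ be the smallest admissible number with $q^{d(b+c)}\ge n\Lambda^{2C'}$. Then
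\begin{equation}\label{bc}
db\log q=\alpha\log n+\Oh(\log\Lambda),\qquad d(b+c)\log q=\log n+\Oh(\log\Lambda).
\end{equation}
In particular $db=(1-o(1))k$ and $b+c\le2\log n$. Put $M=|X_b|$, $p=b+c+1$ and $\delta=d+4$. We have $M|X_c|\ge n$.

\emph{Step 2: the comb.} Let $\star$ and $\nabla$ be the complete binary trees of depth $d+1$ and $d+3$ with all labels $\Box$. For every $\phi\in X_b$ we will choose words $y_\phi\in\Gamma^b$ and $y'_\phi\in\Gamma^{b+p}$. For $\xi\in X_c$, the \emph{unit} $(\phi,\xi)$ consists of
\[
\text{the segment }\langle y_\phi,\phi\rangle,\quad\text{a joint labeled }\Box,\quad\text{and the tooth }\langle y'_\phi,\ \phi\star\xi\,\phi\rangle[\nabla].
\]
It has $u=(d+2)(3b+c)+\Oh(1)=\Oh(\log n)$ nodes. The \emph{block} for $\xi$ consists of the $M$ units $(\phi,\xi)$, in a fixed order of $X_b$. It has $Mu=o(n)$ nodes.

The comb $t$ consists of blocks for different words $\xi$, followed by a last tooth that uses one more word from $X_c$. We take as many blocks as are possible with $|t|\le n$. The number of units is then $N=(1-o(1))2n/u$, which by \eqref{bc} has the stated form. There are enough words $\xi$, since $N+M=o(n)$ and $M|X_c|\ge n$.

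We count the joints as spine nodes. The ancestor at distance $\delta$ of any node, if it exists, is a spine node. The tree $\nabla$ occurs only at the ends of the teeth. Indeed, the trees that hang off a spine are too shallow to contain $\nabla$, a spine node other than a joint has a child subtree of depth at most $d+1$, and the subtree of a joint properly contains $\nabla$.

\emph{Step 3: the entropy.} Choose all steps of the words $y_\phi$ and $y'_\phi$ independently and uniformly. The spine is the same in all blocks. Put $k'=k-\delta$, and consider two different spine nodes of depth at least $k'$ within a block. We claim that their $k'$-histories agree with probability at most $q^{-k+3d+5}$.

A path with $k'$ steps leaves at most $k/b+1\le2d+1$ joints, and all its other steps are random. Suppose that the two nodes have different depths, and compare the $k'$-histories from top to bottom. Each random step of the deeper one lies below all steps inspected before and below its counterpart, so it matches with conditional probability $1/q$. Suppose that the depths are equal. If the two paths start at a common node, they differ where they part. Otherwise they are disjoint, and each random step again matches with probability $1/q$. So the probability is at most $q^{-(k'-2d-1)}$, as claimed.

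Call a spine node of a block \emph{good} if it has depth at least $k'$ within the block and no other such node of the block has the same $k'$-history. The expected number of spine nodes that are not good is at most
\[
\Oh(k)+(Mu)^2q^{-k+3d+5}=\Oh(M),
\]
by $M\le q^k\Lambda^{-3d-5}$ and $k=\Oh(M)$. We fix a choice of the words that meets this bound.

Call a node of a block \emph{regular} if its ancestor at distance $\delta$ is a good node of the same block. Only $\Oh(N)$ nodes of $t$ are not regular. The $k$-history of a regular node $v$ determines this ancestor, and hence the path to $v$ from the root of its block. This path tells whether $v$ is \emph{free}, meaning that it has depth less than $d$ in one of the trees of $\xi$. If $v$ is not free, the path determines $\lambda(v)$. So there is a $k^{th}$-order process that is uniform at regular free nodes and predicts all other regular nodes with certainty. We mix it with the uniform distribution, giving the latter weight $1/u$. Every unit has $dc$ free nodes, so
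\[
H_k(t)\le Ndc\log q+Nu\log\frac1{1-1/u}+\Oh(N\log(qu)).
\]
By \eqref{bc}, this is the first inequality of the lemma.

\emph{Step 4: long pieces do not repeat.} Any $p$ consecutive positions of the word $\phi\star\xi\,\phi$ contain $\star$ and every component of $\phi$ and $\xi$ exactly once. They determine $(\phi,\xi)$, even if one of them is erased. We claim that a tree or context $s$ that occurs inside a tooth, and covers more than $p+\delta$ of its spine nodes, occurs nowhere else in $t$. Consider an arbitrary occurrence of $s$.

Suppose first that the given occurrence contains all of $\nabla$. Then the other occurrence contains the end of a tooth at the same place. So the spine nodes correspond to the spine nodes of that tooth at the same positions. The hanging trees agree, except for at most one that contains the parameter. Hence the two teeth have the same pair $(\phi,\xi)$, and the occurrences coincide.

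Otherwise the parameter of $s$ lies on the spine or in $\nabla$, and $s$ contains the hanging trees of all its spine nodes. In the other occurrence, these spine nodes form a downward path with more than $p+\delta$ nodes. Its first $p+1$ nodes are therefore spine nodes of $t$. None of the first $p$ is a joint, since each has a child subtree of depth at most $d+1$. As $p>b$, they lie in a tooth. The tree $\star\notin\Delta$ fixes their positions, and the hanging trees fix $(\phi,\xi)$. Again the occurrences coincide.

For large $n$ we have $b>\delta$, so the claim shows that $t$ is rigid. Take the tiling from Lemma~\ref{rearrange}. By Lemma~\ref{rigid} and the claim, every tile that meets a tooth lies inside it and covers at most $p+\delta$ spine nodes.

\emph{Step 5: the code length.} In the tooth of a unit, consider the tile that contains the spine node at position $b+1$. It covers the positions $i+1,\dots,j$, where $i\le b<j\le i+p+\delta$. Cut the tooth above the spine nodes at positions $i+1$ and $j+1$, as far as they exist. No tile is cut. Together with the segment we obtain at most four \emph{parts} of the unit. Each is a union of tiles and has at most $p+\delta$ spine nodes.

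Group the units into classes according to $(i,j)$. Within a class, permute the segments, and independently the first, second and third parts of the teeth. Different arrangements give different trees, because in each of them the spine nodes are the proper ancestors of the occurrences of $\nabla$, and so the parts can be read off. By Lemma~\ref{rearrange}(ii), there are at most $2^{\beta(t)}$ arrangements.

Consider a part whose word of hanging trees is $\zeta$, and put $\mu(\star)=1$. After dropping at most $\delta$ letters, $\zeta$ prescribes different components of $(\phi,\xi)$. Agreeing with them has probability at most $\mu(\zeta)q^{\Oh(1)}$ under $\mu$, and every pair $(\phi,\xi)$ has probability $q^{-d(b+c)}$. So at most $q^{d(b+c)}\mu(\zeta)q^{\Oh(1)}$ units of the class agree in this part. The product of the numbers $\mu(\zeta)$ over the parts of one unit is $q^{-d(3b+c)}$.

For a unit $U$, let $N_U\le q^{d(b+c)}$ be the size of its class. The lower bound in \eqref{multi} yields
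\[
\beta(t)\ge\sum_U\Big(d(3b+c)\log q-4\log\frac{q^{d(b+c)}}{N_U}-\Oh(\log q)\Big).
\]
There are at most $(b+p)^2$ classes, so $\sum_U\log(N/N_U)=\Oh(N\log\Lambda)$. Moreover $q^{d(b+c)}/N\le\Lambda^{\Oh(1)}$. With \eqref{bc} we obtain the second inequality of the lemma.
\end{proof}

\begin{theorem}\label{thm-sharp}
Assume \eqref{regime}. Then
\[
R(n,k)=(1+o(1))\frac{3\alpha}{1+2\alpha}\,2n\log q=(1+o(1))\frac{6kn\log q}{2k+\log_qn}.
\]
If moreover $\alpha\to\alpha_0<1$, then for every constant $0\le\gamma<\frac{1+2\alpha_0}{1-\alpha_0}$ there are trees with at most $n$ leaves and $\beta(t)\ge\gamma H_k(t)+\Omega(n\log q)$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm-upper}. Since $\log\Lambda=o(\alpha\log n)$, Lemma~\ref{hard} gives
\[
R(n,k)\ge(3-o(1))N\alpha\log n=(1-o(1))\frac{d}{d+2}\cdot\frac{3\alpha}{1+2\alpha}\,2n\log q
\]
for every fixed $d$. Now let $d$ tend to infinity. The last claim follows from Lemma~\ref{hard} with $d=1$, because $N\log n=\Theta(n\log q)$.
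\end{proof}

\subsection{Arbitrary small grammars}

The bound \eqref{old} holds for all compressors that produce small TSLPs. In this generality its $\log\log$ term cannot be removed, even by changing the encoding.

\begin{theorem}\label{thm-any}
Fix $\sigma$, and let $B'$ be any injective mapping from normal form TSLPs to bit strings. For large $n$ there are a tree $t$ with $n/2\le|t|\le n$ and a normal form TSLP $\G$ for $t$ of size $\Oh(n/\log n)$ such that for all $k\ge2$,
\[
|B'(\G)|\ge H_k(t)+\Omega(n\log\log n/\log n).
\]
\end{theorem}

\begin{proof}
Let $l=\lfloor(n-1)/2\rfloor$ and $\ell=\lfloor\frac14\log n\rfloor$. Consider the $2^l$ trees $t=\langle\rt^l,\xi\rangle[\Box]$ with $\xi_i\in\{\Box,\Box(\Box,\Box)\}$. With $\Oh(1)$ exceptions, the $2$-history of a node tells whether it is the root of some $\xi_i$, and determines $\lambda(v)$ if it is not. Mixing with the uniform distribution as before gives $H_k(t)\le l+\Oh(\log n)$ for $k\ge2$.

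Cut the spine into pieces. The lengths of the first $\lfloor l/(4\ell)\rfloor$ pieces are chosen freely from $\{\ell+1,\dots,2\ell\}$. The rest is cut into pieces of length $\ell$ and at most one shorter piece. We build a TSLP with one nonterminal for each of the following values: the subtrees rooted at the first nodes of the pieces, the contexts of at most $2\ell$ spine nodes needed to assemble the pieces, and $\Box(\Box,\Box)$ if it is needed. This TSLP is in normal form and has size $\Oh(l/\ell+2^{2\ell})=\Oh(n/\log n)$. Its tree values determine $t$ and the freely chosen lengths. So there are $2^l\ell^{\lfloor l/(4\ell)\rfloor}$ different TSLPs of this kind, and one of them has a code word of length at least $l+\lfloor l/(4\ell)\rfloor\log\ell-1$.
\end{proof}

\section{Extension to unranked trees}

The first-child next-sibling encoding turns an unranked ordered tree $t$ with $n$ nodes into a binary tree $t'$ with $n+1$ leaves. In \cite{HLS}, the entropy $H_k(t)$ is defined as $H_k(t')$, and $t$ is compressed by compressing $t'$. Theorems~\ref{thm-main}--\ref{thm-upper} therefore hold for unranked trees, with $n+1$ in place of $n$. In particular:

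\begin{theorem}
Let $t$ be an unranked tree with $n\ge2$ nodes and let $\sigma\le2n+1$. For every $k\ge0$,
\[
|B(\G_{t'})|\le H_k(t)+\Oh\Big(\frac{(1+k\log q)\,n}{\log_qn}\Big).
\]
\end{theorem}

\end{document}
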